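\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\s}{\sigma}
\newcommand{\bs}{{\bar\sigma}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bn}{{\bf n}}
\newcommand{\bk}{{\bf k}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Stokes phenomenon and connection formulas\\ of irregular GKZ hypergeometric functions}
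\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We solve the Stokes problem along the toric boundary for every non-resonant GKZ system, in any number of variables and with no restriction on the configuration. A finite sequence of divisions of Laurent polynomials produces a basis of solutions, each governed by a single exponential factor. This basis determines the Stokes filtration along every toric divisor, whatever the number of slopes. For very generic parameters we give both the expansion of each basis element into convergent $\Gamma$-series and its exact leading term. We also realize every divergent $\Gamma$-series of a regular triangulation as the asymptotic expansion of an explicit combination of convergent ones.
\end{abstract}

\section{Introduction}

Let $A=({\bf a}(1)|\cdots|{\bf a}(N))$ be a $d\times N$ integer matrix ($d<N$) whose columns generate $\Z^d$, and let $\delta\in\C^d$. Our subject is the Laplace integral
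\begin{equation}\label{Laplace}
f(z)=\int_\Gamma \exp\Big(\sum_{j=1}^Nz_jx^{{\bf a}(j)}\Big)x^\delta\frac{dx}{x}.
\end{equation}
It satisfies the GKZ system
\[
M_A(\delta):\qquad \Big(\sum_ja_{ij}z_j\partial_j+\delta_i\Big)f=0\quad(1\le i\le d),\qquad
(\partial^{u_+}-\partial^{u_-})f=0\quad(u\in L_A=\ker_\Z A).
\]
By the Cayley trick of Matsubara-Heo \cite[\S2]{MH}, the same systems govern Euler--Laplace integrals. We always assume that $\delta$ is non-resonant, that is, $\delta+\Z^d$ does not meet the complex span of any proper face of $\cone(A)$. The rank is then the normalized volume of the convex hull of $A$ and the origin \cite{Ad}, and each $\partial_j$ maps the solutions for $\delta$ isomorphically onto those for $\delta+{\bf a}(j)$ \cite{SW2}. Hence we lose nothing by assuming that $\delta=A\gamma$ with $\re\gamma_j>0$ for all $j$.

For a simplex $\s\subset\{1,\dots,N\}$ with complement $\bs$ and for $\bk\in\Z_{\ge0}^{\bs}$, consider the $\Gamma$-series
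\[
\varphi_{\s,\bk}(z;\delta)=\sum_{\bn}\frac{z_\s^{-p_{\s,\bn}}\,z_{\bs}^{\bn}}{\Gamma(1-p_{\s,\bn})\,\bn!},\qquad p_{\s,\bn}=A_\s^{-1}(\delta+A_{\bs}\bn).
\]
The sum is over the $\bn\in\Z_{\ge0}^{\bs}$ with $A_{\bs}(\bn-\bk)\in\Z A_\s$, and a function of a vector means the product of its values at the entries. We call $\delta$ \emph{very generic} if no $p_{\s,\bn}$, for any simplex $\s$, has an integer entry. In that case the series attached to a convergent regular triangulation form a basis of solutions (\cite{GKZ}, \cite{FF}, \cite[\S5]{MH}).

When $M_A(\delta)$ is irregular, this basis does not display the exponential behaviour of solutions at the boundary of the torus $(\C^\times)^N$. The method of stationary phase provides solutions with good asymptotics, but it is pointed out in \cite[\S1.2]{MH} that their expansions into convergent series are not known. We determine which combination of $\Gamma$-series belongs to which exponential factor.

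Let $P=L_A^\vee$, let $b_j\in P$ be the $j$-th coordinate function on $L_A$, and put
\[
\kappa=\sum_jb_j,\qquad \tau=\sum_j\log(-z_j)\,b_j\in P_\C,\qquad \omega=-\re\tau ,
\]
where $\log(-z_j)=\log z_j-\pi\ii$. In \S\ref{Comb} we define a finite arrangement of linear hyperplanes in $P_\R$. The components $\cC$ of its complement are called \emph{cones}, and $D(\omega)$ is the distance from $\omega$ to the arrangement. For any $\vartheta\in P_\R$ we consider
\begin{equation}\label{Domain}
\Omega=\{\tau\mid \omega\in\cC,\ D(\omega)>R,\ |\im\tau-\vartheta|<\ve\}.
\end{equation}
The weight $\omega+r\kappa$ with $r\gg0$ defines a convergent triangulation $T$ which depends only on $\cC$. To $T$ we attach a finite dimensional quotient $K$ of the group ring $\C[P]$, and to $\beta\in K$ a solution $f_\beta$. For very generic $\delta$ it is
\begin{equation}\label{Series}
f_\beta(z)=\sum_{\s\in T}\ \sum_{[A_{\bs}\bk]\in\Z^d/\Z A_\s}\frac{\beta(\alpha_{\s,\bk})}{|\det A_\s|}\cdot\frac{(2\pi\ii)^d}{1-e^{-2\pi\ii p_{\s,\bk}}}\ \varphi_{\s,\bk}(z;\delta).
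\end{equation}
Here $\alpha_{\s,\bk}\in L_A\otimes\C$ has entries $\gamma_j+k_j$ for $j\in\bs$, and $\beta(\alpha)$ is the value of $\beta$ at the character $\chi\mapsto e^{2\pi\ii\la\chi,\alpha\ra}$ of $P$.

From $(\cC,\vartheta)$, the recursion of \S\ref{Recursion} computes a decomposition $K=\bigoplus_\nu K_\nu$. Each $K_\nu$ is a copy of the algebra of a subconfiguration of the $b_j$. The recursion also gives an affine map $\tau\mapsto\tau_\nu$, an explicit monomial $\Pi_\nu$, and an algebraic function $U_\nu$, which is a critical value of a partial sum of $-\sum_jz_jx^{{\bf a}(j)}$.

\begin{thm}\label{Main}
For every cone $\cC$ and every $\vartheta\in P_\R$ there are $R,\ve>0$ with the following properties.
\begin{enumerate}
\item The map $\beta\mapsto f_\beta$ is an isomorphism from $K$ onto the space of solutions of $M_A(\delta)$ on the domain $\{\log z\mid\tau\in\Omega\}$.
\item For $\beta\in K_\nu$ and $\bn\in\Z_{\geq0}^N$ there is a constant $C$ such that, on all of this domain,
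\[
|\partial^{\bn}f_\beta(z)|\le Ce^{C|\log z|}\,|e^{-U_\nu(\tau)}|.
\]
\end{enumerate}
Suppose in addition that $\delta$ is very generic, and let $\tau\to\infty$ in $\Omega$ with $|\tau|=O(D(\omega))$.
\begin{enumerate}\setcounter{enumi}{2}
\item The space $K_\nu$ has a basis indexed by the pairs $(\s,\bk)$ of its subconfiguration, and the corresponding solutions satisfy
\[
(-z)^{\gamma+\bk}\,\partial^{\bk}f_\beta(z)=e^{-U_\nu(\tau)}\,\Pi_\nu(\tau)\,\frac{\Gamma(p_{\s,\bk})}{|\det b_{\bs}|}\,e^{\la\tau_\nu,\alpha_{\s,\bk}\ra}\,(1+o(1)).
\]
\item Suppose that $\omega$ defines a regular triangulation $T_0$, convergent or not. Then one summand $K_{\nu_0}$ is the image of the algebra of $T_0$ under an explicit map $\iota_{\nu_0}$, and $U_{\nu_0}=0$. The right-hand side of \eqref{Series}, formed with $T_0$ and $\beta$, is the asymptotic expansion of $f_{\iota_{\nu_0}(\beta)}$.
\end{enumerate}
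\end{thm}

Formula \eqref{Series} and part 3 together are the connection formula. Every regular triangulation occurs as $T_0$ for some cone.

Now take any $w\in\Z^N$ and the curve $z(t)=(z_j^0t^{w_j})_j$, $t\to0$. Such curves reach the hyperplanes $z_j=0$, the divisors $z_j=\infty$, the hyperplane at infinity, and every other toric divisor. Put $\lambda=\sum w_jb_j$ and choose a cone $\cC$ whose closure contains $\lambda$.

\begin{thm}\label{Stokes}
Let $z^0\in(\C^\times)^N$ be a nonsingular point of $M_A(\delta)$ with $\omega(z^0)\in\cC$ and $D(\omega(z^0))$ sufficiently large. Every direction at $t=0$ lies in a sector which is mapped into a domain $\Omega$ of Theorem \ref{Main}. On such a sector, the decomposition $K=\bigoplus K_\nu$ splits the Stokes filtration of the restriction of $M_A(\delta)$ to the curve: the Stokes filtration consists of the subspaces
\[
\bigoplus\big\{K_\nu\ \big|\ e^{q(t)-U_\nu(\tau(t))}\text{ has moderate growth near the given direction}\big\},
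\]
where $q$ runs over the Puiseux polar parts. The exponential factors are the $e^{-U_\nu}$ with multiplicities $\dim K_\nu$. The monodromy is multiplication by $\lambda\in P$ in the group ring, times the scalar $e^{-2\pi\ii w\cdot\gamma}$.
\end{thm}

These data determine the meromorphic connection at $t=0$ up to isomorphism \cite{Sa}. In particular, Stokes matrices are obtained by comparing two explicit decompositions of the algebra $K$. We do not treat the components of the singular locus which lie inside the torus.

\subsection{Earlier work on the Stokes phenomenon of GKZ systems}

When $L_A$ has rank one, the problem is that of the confluent equation of ${}_pF_q$, which is classical; see \cite{Br}, \cite{DM}, \cite{Hi}, and \cite{Ar} for the GKZ formulation. For regular systems, connection formulas between $\Gamma$-series are given in \cite{BH} and \cite{MH2}.

For general irregular systems, the slopes along coordinate subspaces were computed by Schulze and Walther \cite{SW1}, and Gevrey solutions were constructed by Fern\'andez-Fern\'andez \cite{FF}. Under further hypotheses such solutions are realized as asymptotic expansions in \cite{CFKT} and \cite{CFG}. Esterov and Takeuchi \cite{ET} obtain asymptotic expansions at infinity for integrals over cycles supplied by Morse theory, while the cycles of \cite{MH} are adapted to convergent series. As far as we know, the relation between the two kinds of bases has not been determined for general $A$.

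\subsection{Related constructions in mirror symmetry}

The description of solutions by a $K$-group is due to Borisov--Horja \cite{BH} and Iritani \cite{Ir1}. For $\delta=0$ and a smooth toric Fano variety, Fang and Zhou \cite{FZ} show that Lefschetz thimbles correspond to an exceptional collection. Also for $\delta=0$, Iritani \cite{Ir2} identifies a sectorial decomposition for weighted blow-ups of compact weak Fano toric stacks. Acosta and Shoemaker \cite{AS} prove an asymptotic relation between $I$-functions across one wall.

The algebra behind our recursion is not new. Lemma \ref{Decomposition} is an equivariant $K$-theoretic form of the decompositions in \cite{Ka}, \cite{BFK}, \cite{HL}. The dependence of a ``window'' on the phase comes from \cite{HHP}, \cite{HR}, \cite{CLR}, and the arrangement of critical values on circles along a run of the minimal model program comes from \cite{DKK}. Our contribution is the proof that this algebra gives the asymptotics, uniformly in all variables, for arbitrary $A$ and non-resonant $\delta$. No compactness is assumed. This matters for Euler--Laplace integrals, whose polytope has the origin on its boundary as soon as an Euler factor is present.

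\subsection{Our method: truncated integrals}

We cut off the integral \eqref{Laplace} where the largest monomial has modulus $e^r$. The truncated integral is a finite sum of series of incomplete Gamma functions, indexed by the triangulation of weight $\omega+r\kappa$. We then lower $r$ from $\infty$ to $0$. When the triangulation changes, each solution splits into pieces of two kinds. A piece of the first kind passes to the new triangulation with an exponentially small error. A piece of the second kind is the integral, over an explicit cycle through a saddle point, of a truncated integral for a smaller configuration. This permits an induction.

\subsection{The structure of the paper}

In \S\ref{Comb} we construct $K$ and its decomposition. In \S\ref{Trunc} we study truncated integrals and prove \eqref{Series} and part 1 of Theorem \ref{Main}. The other parts are proved in \S\ref{Asym}. Theorem \ref{Stokes} and an example are in \S\ref{Curves}. A topological lemma is proved in the appendix. The letters $C$ and $\ve$ denote positive constants which may change from line to line.

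\section{Combinatorial construction of the decomposition}\label{Comb}

\subsection{The algebra of a chamber}

For the induction we need a slightly more general setting. A \emph{datum} $\cB$ consists of a lattice $P$, a finite family $(b_j)_{j\in J}$ in $P$ spanning $P_\R$, and numbers $\gamma_j$ with $\re\gamma_j>0$. We allow $P=0$. Put $\kappa=\sum b_j$. A \emph{wall} is a hyperplane of $P_\R$ spanned by some of the $b_j$, and a \emph{chamber} is a component of the complement of the walls.

We write $S^\chi$ ($\chi\in P$) for the basis of $\C[P]$ and let it act on functions by $(S^\chi F)(\tau)=F(\tau+2\pi\ii\chi)$. For $I\subset J$ and $x\in P_\R$, put
\begin{gather*}
L_j=e^{-2\pi\ii\gamma_j}S^{b_j},\qquad E_I=\prod_{j\in I}(1-L_j),\\
\Sigma(x)=\{I\subset J\mid x\in\cone(b_j\mid j\notin I)\},\qquad K(x)=\C[P]/(E_I\mid I\notin\Sigma(x)).
\end{gather*}
Suppose that $x$ lies in a chamber. The maximal elements of $\Sigma(x)$ are then the $\s$ for which $b_{\bs}=(b_j)_{j\in\bs}$ is a basis of $P_\R$ whose cone contains $x$. They depend only on the chamber, and sums over $\s$ will run over them. For the datum of $A$, they are the simplices of the regular triangulation of weight $x$, and $|\det b_{\bs}|=|\det A_\s|$.

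For a basis $b_{\bs}$ and $\bn\in\Z_{\ge0}^{\bs}$, define $\alpha_{\s,\bn}\in P_\C^\vee$ and $p_{\s,\bn}\in\C^\s$ by
\[
\la b_j,\alpha_{\s,\bn}\ra=\gamma_j+n_j\quad(j\in\bs),\qquad p_{\s,\bn}=(\gamma_i-\la b_i,\alpha_{\s,\bn}\ra)_{i\in\s}.
\]
This agrees with the introduction, and very generic parameters are defined as there.

For $\alpha\in P_\C^\vee/P^\vee$ put $J_\alpha=\{j\mid\la b_j,\alpha\ra-\gamma_j\in\Z\}$. The factor $1-L_j$ vanishes at $\alpha$ exactly when $j\in J_\alpha$. Hence $\alpha$ is a point of $K(x)$ if and only if $J\setminus J_\alpha\in\Sigma(x)$. The points are thus the finitely many classes $\alpha_{\s,\bk}$. The substitution $S^\chi=e^{2\pi\ii\la\chi,\alpha\ra}e^{-2\pi\ii\chi}$ identifies the local ring at $\alpha$ with
\begin{equation}\label{LocalRing}
{\rm Sym}\,P_\C\Big/\Big(\prod_{j\in I}b_j\ \Big|\ I\subset J_\alpha,\ x\notin\cone(b_j\mid j\in J_\alpha\setminus I)\Big).
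\end{equation}
If $\gamma$ is very generic, then $J_\alpha=\bs$ and this ring is $\C$. So $K(x)$ has a basis of idempotents $e_{\s,\bk}$.

\subsection{Crossing a wall}\label{Wall}

Take a wall not containing $\kappa$. Write it as $c^\perp$, where $c\in P^\vee$ is primitive and $m=\la\kappa,c\ra>0$. Put
\[
c_j=\la b_j,c\ra,\qquad Z_\pm=\{j\mid\pm c_j>0\},\qquad Z=Z_+\cup Z_-,\qquad \eta_\pm=\sum_{j\in Z_\pm}|c_j|,
\]
so that $m=\eta_+-\eta_-$. The lattice $P'=P\cap c^\perp$ and the $b_j,\gamma_j$ with $j\notin Z$ form a datum $\cB_c$. Objects attached to it carry a prime. If $\cB$ is very generic then so is $\cB_c$, because a basis of $c^\perp$ extends to a basis of $P_\R$.

Let $x\in c^\perp$ lie on no other wall. Let $K_\pm$ be the algebras of the two adjacent chambers, on the sides $\pm c>0$, and let $K'=K'(x)$. We grade $\cR=\C[P]$ by $\deg S^\chi=\la\chi,c\ra$, and write $\cR_W$ for the part with degrees in $W$. Given $\vartheta\in P_\R$, the \emph{windows}
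\[
W_\pm=\{l\in\Z\mid-\pi\eta_\pm<\la\vartheta,c\ra+2\pi l\le\pi\eta_\pm\}
\]
consist of $\eta_\pm$ consecutive integers, and $W_-\subset W_+$. There are $m$ integers $l$ such that both $l$ and $l-\eta_-$ lie in $W_+$. We call them \emph{labels}. They are characterized by
\begin{equation}\label{Phase}
\phi_l:=(\la\vartheta,c\ra+2\pi l-\pi\eta_-)/m\in(-\pi,\pi].
\end{equation}
For each label choose $\chi_l\in P$ of degree $l$.

\begin{lem}\label{Decomposition}
Every element of $K_-$ has a representative in $\cR_{W_-}$, and the class of this representative in $K_+$ is well defined. If $\iota:K_-\to K_+$ is the resulting map, then
\[
K_-\oplus\bigoplus_lK'\longrightarrow K_+,\qquad(\beta,(\beta_l))\longmapsto\iota(\beta)+\sum_lS^{\chi_l}E_{Z_-}\beta_l
\]
is a well-defined linear isomorphism.
\end{lem}

\begin{proof}
Suppose $I\in\Sigma(x)$. Then $x$ is a positive combination of independent vectors $b_j$ with $j\notin I$, and these form a basis of $P_\R$ or of $c^\perp$. It follows that
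\[
\Sigma_\pm=\{I\in\Sigma(x)\mid Z_\pm\not\subset I\}.
\]
Since $\la x,c\ra=0$, for $I\subset J\setminus Z$ the conditions $I\in\Sigma'(x)$, $I\cup Z\in\Sigma(x)$, $I\cup Z_+\in\Sigma(x)$ and $I\cup Z_-\in\Sigma(x)$ are equivalent. Let $\fa,\fa_\pm,\fa'$ be the ideals of $\cR$ generated by the relations of $K(x),K_\pm,K'$. We have shown that
\[
\fa_\pm=\fa+(E_{Z_\pm}),\qquad \fa\subset\fa',\qquad E_{Z_\pm}\fa'\subset\fa .
\]

The extreme degrees of $E_{Z_\pm}$ differ by $\eta_\pm$, and its extreme terms are units. By division, $\cR_{W_\pm}\to K_\pm$ is onto and
\[
\cR_{W_+}=\cR_{W_-}\oplus\bigoplus_lE_{Z_-}\cR_{\{l\}}.
\]
We claim that $\cR_{W_\pm}\cap\fa_\pm\subset\fa$. Let $y\in\cR_{W_\pm}$ be congruent to $E_{Z_\pm}u$ modulo $\fa$. In the Laurent polynomial ring $\cR/\fa'$ over $K'$, a nonzero multiple of $E_{Z_\pm}$ cannot have all its degrees in $W_\pm$. So $u\in\fa'$, and $y\in\fa$.

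The map is therefore well defined and onto. Suppose that $y+E_{Z_-}u\in\fa_+$, with $y\in\cR_{W_-}$ and $u\in\bigoplus_l\cR_{\{l\}}$. By the claim this element lies in $\fa$. Then $y\in\fa_-$, hence $y\in\fa$. Thus $E_{Z_-}u\in\fa'$ and $u\in\fa'$, which proves injectivity.
\end{proof}

\begin{rem}
For very generic $\gamma$, the map $\iota$ is Lagrange interpolation. At a common point of $K_+$ and $K_-$, the elements $\iota(\beta)$ and $\beta$ agree. Any other point $\alpha$ of $K_+$ restricts to a point of $K'$. The characters of $P$ with this restriction form a copy of $\C^\times$, with coordinate $y=S^\chi$ for any $\chi$ of degree one. It contains $\eta_-$ points $y_a$ of $K_-$, namely the zeros of $E_{Z_-}$, and
\[
\iota(\beta)(y)=\sum_a\beta(y_a)\Big(\frac y{y_a}\Big)^{\min W_-}\prod_{a'\ne a}\frac{y-y_{a'}}{y_a-y_{a'}}.
\]
Hence the coefficients in \eqref{Series} of our basis are finite sums of products of exponentials and ratios of sines.
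\end{rem}

\subsection{The recursion}\label{Recursion}

For $c$ as above, put $r_c(\omega)=-\la\omega,c\ra/m$ and $\pi_c(\omega)=\omega+r_c(\omega)\sum_{j\in Z}b_j\in c^\perp$. The \emph{arrangement} of $\cB$ is defined by induction on the rank of $P$. It consists of the walls, the hyperplanes $r_c=r_{\tilde c}$ for $c\neq\tilde c$, and the preimages under the maps $\pi_c$ of the arrangements of the $\cB_c$. Cones, $D(\omega)$ and $\Omega$ are defined as in the introduction, with $D=\infty$ if $P=0$.

Let $\omega$ lie in a cone $\cC$. The half-line $\omega+r\kappa$, $r\ge0$, meets walls at levels $r_1<\dots<r_p$, in an order which depends only on $\cC$. We put $r_0=0$ and $r_{p+1}=\infty$. Let $c^\perp$ be the wall at level $r_s$. By construction, each of the following is at least $\ve D(\omega)$:
\begin{itemize}
\item the gap $r_s-r_{s-1}$;
\item the distance from $\omega+r_s\kappa=\pi_c(\omega)+r_s\kappa'$ to the other walls of $\cB$, and so to the walls of $\cB_c$;
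\item the number $D'(\pi_c(\omega))$.
\end{itemize}
We write $\cC'$ for the cone containing $\pi_c(\cC)$, and $s'$ for the number of walls of $\cB_c$ met by $\pi_c(\omega)+r\kappa'$ for $0<r<r_s$.

For $j\in Z_-$ we put $\log c_j=\log|c_j|-\pi\ii$. For each label $l$ we define
\[
\log\rho_l=\frac1m\Big(\la\tau,c\ra+2\pi\ii l-\sum_{j\in Z}c_j\log c_j\Big),\qquad
\tau_l=\tau+2\pi\ii\chi_l-\sum_{j\in Z}(\log\rho_l+\log c_j)b_j .
\]
Then $\tau_l\in P'_\C$, $\log|\rho_l|=r_s+O(1)$ and $-\re\tau_l=\pi_c(\omega)+O(1)$. When $\im\tau=\vartheta$ we have $\arg\rho_l=\phi_l$, and we denote the value of $\im\tau_l$ by $\vartheta_l$. Finally put
\[
H=\Big\{\xi\in\C^Z\ \Big|\ \sum c_j\xi_j=0\Big\},\qquad d_c=\dim H=|Z|-1,\qquad g(\xi)=\sum_{j\in Z}c_je^{\xi_j}.
\]
Since $m\ne0$, the origin is a nondegenerate critical point of $g$ on $H$, with value $m$.

A \emph{node} is a quadruple $(\cB,\cC,s,\vartheta)$ with $0\le s\le p$. Its algebra is $K=K(\omega+r\kappa)$, $r_s<r<r_{s+1}$. By induction on the rank of $P$ and on $s$ we define its \emph{leaves} $\nu$. Each leaf has a datum, an algebra $K^\nu$ of that datum, a linear map $\iota_\nu:K^\nu\to K$, and functions $\tau_\nu,\Pi_\nu,U_\nu$ on $\Omega$, for $R$ large and $\ve$ small.

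If $s=0$ there is one leaf. Its datum is $\cB$, and $K^\nu=K$, $\iota_\nu={\rm id}$, $\tau_\nu=\tau$, $\Pi_\nu=1$, $U_\nu=0$. If $s>0$, we apply \S\ref{Wall} at $x=\omega+r_s\kappa$, and the leaves are of two kinds.

\smallskip\noindent
\emph{First kind.} These are the leaves of $(\cB,\cC,s-1,\vartheta)$, with $\iota_\nu$ replaced by $\iota\circ\iota_\nu$.

\smallskip\noindent
\emph{Second kind.} These are the pairs $\nu=(l,\mu)$ of a label $l$ and a leaf $\mu$ of $(\cB_c,\cC',s',\vartheta_l)$. The datum and the algebra are those of $\mu$, and
\begin{gather*}
\iota_\nu=S^{\chi_l}E_{Z_-}\,\iota_\mu,\qquad\tau_\nu=\tau_\mu(\tau_l),\\
\Pi_\nu=(2\pi)^{d_c/2}\Big(\frac{\rho_l}m\Big)^{1/2}\prod_{j\in Z}(c_j\rho_l)^{\gamma_j-1/2}\cdot\Pi_\mu(\tau_l).
\end{gather*}
The function $U_\nu$ is the value of
\begin{equation}\label{Psi}
\Psi(\xi)=\rho_l\,g(\xi)+U_\mu\Big(\tau_l-\sum_{j\in Z}\xi_jb_j\Big)
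\end{equation}
at its unique critical point $\xi_*\in H$ near the origin.

\smallskip
To justify the last definition, we check inductively that
\begin{equation}\label{SizeU}
U_\nu=O(e^{r_s})\ \text{ for all leaves},\qquad U_\nu=\rho_l\big(m+O(e^{-\ve D})\big)\ \text{ for }\nu=(l,\mu).
\end{equation}
Indeed, the first estimate for $\mu$ gives $\Psi/\rho_l-g=O(e^{-\ve D})$ on a fixed complex ball. So $\xi_*$ exists, is holomorphic in $\tau$, and is $O(e^{-\ve D})$. Unwinding \eqref{Psi} shows that $U_\nu$ is a critical value of the sum of the monomials $-z_jx^{{\bf a}(j)}$ whose indices have been removed on the way to $\nu$.

By Lemma \ref{Decomposition}, the $\iota_\nu$ are injective and $K=\bigoplus_\nu K_\nu$, where $K_\nu=\iota_\nu(K^\nu)$. Theorem \ref{Main} refers to the node $s=p$ of the datum of $A$. The basis in part 3 consists of the $\iota_\nu(e_{\s,\bk})$, and $\nu_0$ is the leaf which is of the first kind at every step.

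\begin{rem}\label{Periodic}
Replacing $\vartheta$ by $\vartheta+2\pi\chi$, $\chi\in P$, and each $\chi_l$ by $\chi_l-\chi$ multiplies every $K_\nu$ by $S^{-\chi}$. Moreover, for large $D$ the family of pairs $(U_\nu(\tau),\dim K_\nu)$ depends only on $\tau$ modulo $2\pi\ii P$, and not on $\vartheta$. This follows by induction: the $\rho_l$ are all the roots of $\rho^m\prod c_j^{c_j}=e^{\la\tau,c\ra}$, and $\tau_l$ modulo $2\pi\ii P'$ is determined by $\rho_l$ and by $\tau$ modulo $2\pi\ii P$.
\end{rem}

\section{Truncated Laplace integrals}\label{Trunc}

\subsection{Definition and an exact formula}

Fix a datum. The affine space $V(\tau)=\{v\in\C^J\mid\sum v_jb_j=\tau\}$ carries the volume form $dv/d\tau$, where $d\tau$ is defined by a basis of $P$. For the datum of $A$ we have $e^{v_j}=-z_jx^{{\bf a}(j)}$ and $dv/d\tau=dx/x$.

Let $\zeta\in\C^J$ be such that $x=\re(\sum\zeta_jb_j-\tau)$ lies in a chamber. Then
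\[
Q=\Big\{u\in\R^J\ \Big|\ \sum u_jb_j=\re\tau,\ u_j\le\re\zeta_j\Big\}
\]
is a simple polyhedron, possibly empty or unbounded. Its vertices correspond to the maximal $\s\in\Sigma(x)$. A \emph{section} is a bounded Lipschitz map $\theta:Q\to\R^J$ such that $\sum\theta_jb_j=\im\tau$, and $\theta_j=\im\zeta_j$ wherever $u_j=\re\zeta_j$ (compare \cite{Ab}). Sections exist by a partition of unity. We orient $Q$ by $dv/d\tau$ and put
\[
F(\tau,\zeta)=\int_{\{u+\ii\theta(u)\mid u\in Q\}}\exp\Big(-\sum_je^{v_j}+\sum_j\gamma_jv_j\Big)\frac{dv}{d\tau},\qquad F_r(\tau)=F(\tau,(r,\dots,r)).
\]
The integral converges because $\re\gamma_j>0$. It does not depend on $\theta$, since the linear homotopy between two sections moves the boundary inside the complex hyperplanes $v_j=\zeta_j$.

\begin{lem}\label{Vertex}
For very generic $\gamma$ one has, with $(p_i)_{i\in\s}=p_{\s,\bn}$,
\begin{equation}\label{VertexFormula}
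F(\tau,\zeta)=\sum_\s\sum_{\bn\in\Z_{\ge0}^{\bs}}\frac{(-1)^{|\bn|}e^{\la\tau,\alpha_{\s,\bn}\ra}}{\bn!\,|\det b_{\bs}|}\prod_{i\in\s}\sum_{k\ge0}\frac{(-1)^ke^{(p_i+k)\zeta_i}}{k!\,(p_i+k)}.
\end{equation}
For all $\gamma$, the function $F$ is holomorphic, $L_j$ acts on it as the shift $\zeta_j\mapsto\zeta_j-2\pi\ii$, and $E_IF=0$ for $I\notin\Sigma(x)$. Thus $\beta F$ is defined for $\beta\in K(x)$.
\end{lem}

\begin{proof}
Expand $\exp(-\sum e^{v_j})$, which converges uniformly on the chain. We must integrate exponentials of linear forms. In the coordinates $v_\s$, these forms read $\la\tau,\alpha_{\s,\bn}\ra+\sum_{i\in\s}(p_i+k_i)v_i$.

For real $\tau,\zeta$, Brion's formula expresses such an integral over $Q$ as the sum over the vertices of the value of the exponential divided by $|\det b_{\bs}|\prod_i(p_i+k_i)$; see \cite{Ba}. Repeated use of Stokes' theorem reduces the integral to values at the vertices also for complex $\tau,\zeta$, with the same coefficients, because each face of the chain lies in the corresponding complex affine subspace. This gives \eqref{VertexFormula}. The series converges absolutely and locally uniformly, because the $p_i$ take finitely many values modulo $\Z$ and are affine in $\bn$.

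On a term of \eqref{VertexFormula}, $L_j$ acts by $1$ if $j\in\bs$ and by $e^{-2\pi\ii p_j}$ if $j\in\s$. A set $I\notin\Sigma(x)$ meets every $\bs$. This proves the other assertions for very generic $\gamma$. They extend to all $\gamma$, since $F$ is holomorphic in $\gamma$ and equals its mean over a small circle of very generic parameters.
\end{proof}

\subsection{Lowering the cut-off}

From now on $\im\tau$ is bounded and $r\ge0$. We write $X\lesssim Y$ if $|X|\le Ce^{C(|\tau|+r)}Y$. The constant $C$ may depend on $\gamma$ and on the bound for $\im\tau$. The thresholds denoted by $R$ will not depend on them.

\begin{lem}\label{Cutoff}
Let $R$ be large and $r\le\tilde r$. Assume that $\omega+r\kappa$ and $\omega+\tilde r\kappa$ have distance at least $R$ from all walls, and that one of the following holds.
\begin{enumerate}
\item The two points lie in the same chamber.
\item They are separated by exactly one wall $c^\perp$, and $|\im\la\tau,c\ra|\le\pi\eta_-+1$.
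\end{enumerate}
Then $F_r\lesssim\exp(|J|e^r)$ and $|F_{\tilde r}-F_r|\le C\exp(-\ve e^r)$, uniformly in $\tilde r$.
\end{lem}

\begin{proof}
For every $I\subset J$ we choose $\theta^I\in\R^J$, linear in $\im\tau$, with $\sum\theta^I_jb_j=\im\tau$. If the $b_j$ with $j\notin I$ span $P_\R$, we require $\theta_j^I=0$ for $j\in I$. In case 2, if they span $c^\perp$, then $I\supset Z$ and we require
\[
\theta_j^I={\rm sgn}(c_j)\,\frac{\im\la\tau,c\ra}{\eta_++\eta_-}\qquad(j\in I).
\]
In both situations $|\theta_j^I|\le\theta_1$ for $j\in I$, with a fixed $\theta_1<\pi/2$, because $\eta_++\eta_-\ge2\eta_-+1$. Fix $a$ with $|J|e^{-a}<\frac12\cos\theta_1$, and put
\[
\mu(u)=\max_ju_j,\qquad I(u,y)=\{j\mid u_j\ge\mu(u)-y\},\qquad\theta(u)=\frac1a\int_a^{2a}\theta^{I(u,y)}\,dy .
\]
The map $\theta$ is bounded and Lipschitz, with uniform constants.

For $y\le2a$, the point $\omega+\mu\kappa=\sum(\mu-u_j)b_j$ is within $Ca$ of the span of the $b_j$ with $j\notin I(u,y)$. Take $R>Ca$. If $\mu=r$ or $\tilde r$, this span must be $P_\R$. Hence $\theta$ is a section for both $F_r$ and $F_{\tilde r}$, and the first estimate follows. If $r\le\mu\le\tilde r$, the span is $P_\R$ or, in case 2, $c^\perp$. Thus $|\theta_j(u)|\le\theta_1$ whenever $u_j\ge\mu-a$, and
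\[
\re\sum_je^{u_j+\ii\theta_j(u)}\ge\tfrac12e^{\mu}\cos\theta_1 .
\]
Integration over $r\le\mu\le\tilde r$ gives the second estimate.
\end{proof}

\subsection{Comparison with $\Gamma$-series}

For very generic $\gamma$, put
\[
\psi_{\s,\bn}(\tau)=\frac{(-1)^{|\bn|}\,\Gamma(p_{\s,\bn})}{\bn!\,|\det b_{\bs}|}\,e^{\la\tau,\alpha_{\s,\bn}\ra}.
\]
Note that $\beta\psi_{\s,\bn}=\beta(\alpha_{\s,\bn})\psi_{\s,\bn}$ for $\beta\in\C[P]$.

\begin{lem}\label{Approx}
Let $\gamma$ be very generic and $\varrho=e^r$. There are $a,R>0$ such that, if $\omega+r\kappa$ has distance at least $R$ from the walls,
\[
F_r-\sum_\s\sum_{|\bn|\le a\varrho}\psi_{\s,\bn}\lesssim e^{-\varrho/2}.
\]
\end{lem}

\begin{proof}
The sum over $k$ in \eqref{VertexFormula} is $\varrho^{p_i}G(p_i)$, where
\[
G(p)=\sum_{k\ge0}\frac{(-\varrho)^k}{k!(p+k)}=\varrho^{-p}\Gamma(p)-\int_1^\infty e^{-\varrho y}y^{p-1}dy .
\]
Write $\omega+r\kappa=\sum_{j\in\bs}x_jb_j$ and $\epsilon=\sum e^{-x_j}$. Then $\epsilon$ is small when $R$ is large, and
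\[
e^{\la\tau,\alpha_{\s,\bn}\ra}\prod_{i\in\s}\varrho^{p_i}\lesssim\prod_{j\in\bs}(\varrho e^{-x_j})^{n_j}
\]
uniformly in $\bn$.

The $p_i$ have bounded imaginary parts, stay away from $\Z$, and are $O(1+|\bn|)$. If $a$ is small and $|\bn|\le a\varrho$, the integral in $G(p_i)$ is therefore $O(e^{-\varrho})$, and Stirling's formula gives $\varrho^{-p_i}\Gamma(p_i)=O(e^{\varrho/(4|J|)})$. Replacing $G(p_i)$ by $\varrho^{-p_i}\Gamma(p_i)$ in these terms costs $\lesssim e^{-3\varrho/4+\epsilon\varrho}$ in total.

For the other terms we use $|G(p_i)|\le Ce^\varrho$. Their sum is
\[
\lesssim e^{|J|\varrho}\sum_{k>a\varrho}(\epsilon\varrho)^k/k!\le\epsilon^{a\varrho}e^{(|J|+1)\varrho}.
\]
Both bounds are at most $e^{-\varrho/2}$ if $\epsilon$ is small.
\end{proof}

Return to the datum of $A$, and let $\omega\in\cC$ with $D(\omega)$ large. By Lemma \ref{Cutoff} the limit $F=\lim_{r\to\infty}F_r$ exists locally uniformly. For $\beta\in K$ we define
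\[
f_\beta(z)=(-z)^{-\gamma}(\beta F)(\tau).
\]
For $\s\in T$, the coordinates of $\kappa$ in the basis $b_{\bs}$ are nonnegative. The $j$-th one is $1$ minus the sum of the entries of $A_\s^{-1}{\bf a}(j)$, so $T$ is convergent. Whenever this coordinate vanishes, the corresponding coordinate of $\omega$ is large and positive. Hence the $\Gamma$-series of $T$ converge at $z$ \cite[\S5]{MH}.

For very generic $\gamma$, Lemma \ref{Approx} now gives $F=\sum_{\s,\bn}\psi_{\s,\bn}$, which is \eqref{Series} by the reflection formula. In particular, $f_\beta$ is a solution and
\begin{equation}\label{Contiguity}
\partial^{\bn}f_\beta(z;\gamma)=f_\beta(z;\gamma+\bn).
\end{equation}
Both facts extend to all $\gamma$ by continuity. Note that $K$ and the $K_\nu$ depend only on $\gamma$ modulo $\Z^N$.

\begin{proof}[Proof of part 1 of Theorem \ref{Main}]
We follow the method of \cite{BH}. Let $\alpha$ be a point of $K$. We first show that the $b_j$, $j\in J_\alpha$, lie in an open half-space. Otherwise the cone of nonnegative relations $\sum y_jb_j=0$ has an extreme ray supported in $J_\alpha$. It is generated by $y_j=\la n,{\bf a}(j)\ra$, where $n$ is the primitive normal of a facet of $\cone(A)$. Then $\la n,\delta\ra=\sum y_j(\gamma_j-\la b_j,\alpha\ra)\in\Z$, contrary to non-resonance.

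Consequently \eqref{LocalRing} is the cohomology ring of a projective toric orbifold $\mathcal X$. It satisfies Poincar\'e duality, and its dimension is the number of $\s\in T$ with $\bs\subset J_\alpha$ \cite{Da}. Summing over $\alpha$, we get $\dim K=\sum_{\s\in T}|\det A_\s|$, which is the rank of $M_A(\delta)$.

It remains to show that $f_\beta=0$ forces $\beta$ to vanish in each local ring. By \eqref{Contiguity} and non-resonance, we may shift $\gamma$ by integers as long as $\re\gamma_j>0$. Using the half-space above, we choose a lift of $\alpha$ and such a shift with $\gamma_j=\la b_j,\alpha\ra$ for all $j\in J_\alpha$.

Take the mean of $F=\sum\psi_{\s,\bn}$ over a small circle of very generic parameters centred at $\gamma$. We obtain a convergent expansion of $F$ into exponentials $e^{\la\tau,\tilde\alpha\ra}$ times polynomials in $\tau$ of degree at most $d$. The exponent $\alpha$ comes from the terms with $\bs\subset J_\alpha$ and $\bn=0$. By the localization formula on $\mathcal X$, the coefficient of $e^{\la\tau,\alpha\ra}$ in $\beta F$ is
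\[
\int_{\mathcal X}e^{-\tau}\,\beta\prod_{j\in J_\alpha}\Gamma(1+b_j)\prod_{j\notin J_\alpha}\Gamma(\gamma_j-\la b_j,\alpha\ra+b_j).
\]
The Gamma factors are units, and the classes $e^{-\tau}$ span the ring. If this coefficient vanishes, then $\beta=0$ in \eqref{LocalRing} by Poincar\'e duality.
\end{proof}

\section{Asymptotic behaviour of the basis}\label{Asym}

\subsection{A cycle attached to a wall}

We use the notation of \S\ref{Recursion}. For real $\phi$ in a bounded set and large $M$, we define a chain $\Theta_{\phi,M}$ in $H$. Use the coordinates $y_j=\xi_j+\ii\phi+\log c_j$, in which $e^{\ii\phi}g=\sum e^{y_j}$. For $j\in Z_-$, let $y_j$ run over the broken line
\[
M-2\pi\ii\ \longrightarrow\ -2\pi\ii\ \longrightarrow\ 0\ \longrightarrow\ M .
\]
For $j\in Z_+$, put $y_j=M-\lambda_jY/c_j$, where $\lambda_j\ge0$, $\sum\lambda_j=1$, and
\[
Y=\eta_+M+\sum_{j\in Z_-}c_jy_j-\sum_{j\in Z}c_j(\ii\phi+\log c_j).
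\]
Note that $\re Y\ge mM-C$ and that $\im Y$ is bounded. Let $d\xi=\prod d\xi_j/d(\sum c_j\xi_j)$. We orient the chain so that $d\xi$ is $\prod_{Z_-}dy_j$ times $Y^{|Z_+|-1}$ times a positive measure on the simplex.

\begin{lem}\label{Fubini}
Let $\rho=\rho_l$, $\phi=\arg\rho$ and $r=\log|\rho|+M$. If $D(\omega)$ is large compared with $M$, then for $\beta'\in\C[P']$
\[
S^{\chi_l}E_{Z_-}\beta'F_r(\tau)=\prod_{j\in Z}(c_j\rho)^{\gamma_j}\int_{\Theta_{\phi,M}}e^{-\rho g(\xi)+\sum_Z\gamma_j\xi_j}\,(\beta'F'_r)\Big(\tau_l-\sum_{j\in Z}\xi_jb_j\Big)\,d\xi .
\]
\end{lem}

\begin{proof}
Shifts in $P'$ do not change $\rho$, so we may take $\beta'=1$. Put $\tilde\tau=\tau+2\pi\ii\chi_l$. Let $\zeta_j=\log|\rho|+y_j$ for $j\in Z_-$, with $y_j$ on the broken line, and $\zeta_j=r$ for the other $j$. Since $\re Y>0$ and the other walls are far away, these $\zeta$ stay over one chamber. By Lemma \ref{Vertex}, the left-hand side is the integral of $\prod_{j\in Z_-}\partial_{\zeta_j}F(\tilde\tau,\zeta)$ over the product of the broken lines.

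For real arguments, this derivative is the integral over the face $v_j=\zeta_j$ ($j\in Z_-$) of $Q$. Integrate first over the $v_j$ with $j\notin Z$. The result is the integral of
\[
\exp\Big(-\sum_{Z}e^{v_j}+\sum_Z\gamma_jv_j\Big)F_r'\Big(\tilde\tau-\sum_Zv_jb_j\Big)
\]
over the simplex $v_j\le r$ ($j\in Z_+$), $\sum_Zc_jv_j=\la\tilde\tau,c\ra$. The argument of $F'_r$ stays over one chamber of $\cB_c$. By analytic continuation the identity holds for complex arguments, with the affine simplex spanned by the complex vertices. It remains to substitute $v_j=\log\rho+\log c_j+\xi_j$.
\end{proof}

\begin{lem}\label{Thimble}
There is an oriented real subspace $H_0\subset H$ of dimension $d_c$ on which $\sum c_j\xi_j^2$ is real and positive definite, with the following properties for $\phi\in[-\pi,\pi]$.
\begin{enumerate}
\item For large $M$, the chain $\Theta_{\phi,M}$ and a small ball about $0$ in $e^{-\ii\phi/2}H_0$ define the same class in ${\rm H}_{d_c}\big(H,\{\re(e^{\ii\phi}g)>m\cos\phi\}\big)$.
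\item For $\arg\rho$ near $\phi$,
\[
\int_{e^{-\ii\phi/2}H_0}e^{-\frac\rho2\sum c_j\xi_j^2}d\xi=(2\pi)^{d_c/2}(\rho/m)^{1/2}\prod_{j\in Z}(c_j\rho)^{-1/2}.
\]
\end{enumerate}
\end{lem}

\noindent The proof is in the appendix.

\subsection{The induction}

\begin{prop}\label{Induction}
For every node there are $R,\ve>0$ with the following property. Let $\tau\in\Omega$ and $r_s<r<r_{s+1}$, and assume that $\omega+r\kappa$ has distance at least $R$ from the walls. Then
\begin{equation}\label{Bound}
\beta F_r\lesssim|e^{-U_\nu}|\qquad(\beta\in K_\nu).
\end{equation}
Assume moreover that $\gamma$ is very generic, that $X=\min(D(\omega),r)\to\infty$, and that $|\tau|+r=O(X)$. Then, for an idempotent $e_{\s,\bf 0}$ of $K^\nu$,
\begin{equation}\label{Sharp}
\iota_\nu(e_{\s,\bf0})F_r=e^{-U_\nu}\,\Pi_\nu\,\psi_{\s,\bf0}(\tau_\nu)\,(1+o(1)).
\end{equation}
\end{prop}

\begin{proof}
We follow the recursion.

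\smallskip\noindent
\emph{The case $s=0$.} Lemma \ref{Cutoff} lowers the cut-off to $0$ and gives \eqref{Bound}. For \eqref{Sharp}, lower it to $2\log X$ and apply Lemma \ref{Approx}. This yields
\begin{equation}\label{Expansion}
\beta F_r=\sum_\s\sum_{|\bn|\le aX^2}\beta(\alpha_{\s,\bn})\psi_{\s,\bn}+O(e^{-\ve X^2}).
\end{equation}
The coordinates of $\omega$ in each basis $b_{\bs}$ are at least $\ve X$. Hence the terms of this sum satisfy
\begin{equation}\label{Terms}
|\psi_{\s,\bn}/\psi_{\s,\bf0}|\le(X^Ce^{-\ve X})^{|\bn|}.
\end{equation}
For $\beta=e_{\s,\bf0}$ only one $\s$ contributes, and \eqref{Sharp} follows.

\smallskip
Let now $s>0$. We call a term \emph{negligible} if it is $\lesssim|e^{-U_\nu}|\exp(-\ve e^{r_s})$. Such terms do not affect \eqref{Bound}. They do not affect \eqref{Sharp} either, because $r_s\ge\ve X$ and $|\Pi_\nu\psi_{\s,\bf0}|\ge e^{-CX}$. Below, $M$ is a large constant and $R$ is chosen last.

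\smallskip\noindent
\emph{Leaves of the first kind.} Write $\beta=\iota(\beta_-)$, and represent it by a combination of $S^\chi$ with degrees in $W_-$. For these $\chi$ and small $\ve$ we have $|\im\la\tau+2\pi\ii\chi,c\ra|\le\pi\eta_-+1$. Case 2 of Lemma \ref{Cutoff} gives
\begin{equation}\label{First}
\beta F_r-\beta_-F_{r_s-M}=O\big(\exp(-\ve e^{r_s-M})\big).
\end{equation}
This is negligible, since $U_\nu=O(e^{r_{s-1}})$ and $r_s-r_{s-1}\ge\ve R$. The induction hypothesis applies to $\beta_-F_{r_s-M}$.

\smallskip\noindent
\emph{Leaves of the second kind.} Let $\nu=(l,\mu)$, $\rho=\rho_l$, and $\beta=S^{\chi_l}E_{Z_-}\beta'$ with $\beta'\in K'_\mu$. By Lemma \ref{Cutoff} and \eqref{SizeU}, lowering the cut-off to $r=\log|\rho|+M$ has a negligible effect if $M$ is large. We then use Lemma \ref{Fubini}.

Fix a small ball $\Delta$ about $0$ in $e^{-\ii\phi_l/2}H_0$. By \eqref{Phase}, Lemma \ref{Thimble} applies with $\phi=\phi_l$. The chains in the homology which it provides are compact. Hence there is $\ve_1>0$ with the following property. For $\phi=\arg\rho$ near $\phi_l$ and $\xi_*$ near $0$, the chain $\Theta_{\phi,M}$ is homologous, inside a fixed compact set, to $(\xi_*+\Delta)+\Xi$, where $\Xi$ has bounded volume and
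\[
\re(\rho g)\ge m\re\rho+3\ve_1|\rho|\quad\text{on }\Xi .
\]
For large $R$ the integrand is holomorphic near this compact set, so we may deform the chain.

On $\Xi$ we apply Lemma \ref{Cutoff} to $\cB_c$, lowering the cut-off to $\log|\rho|-M'$ with $|J|e^{-M'}<\ve_1$. This gives $\beta'F_r'\lesssim e^{\ve_1|\rho|}$. By \eqref{SizeU} we have $|U_\nu-m\rho|<\ve_1|\rho|$ for large $R$. So the integral over $\Xi$ is negligible.

On $\xi_*+\Delta$ the induction hypothesis applies to $\beta'F'_r$, so the integrand is $\lesssim|e^{-\Psi(\xi)}|$. The function $\Psi/\rho$ is close to $g$ on a complex neighbourhood of $0$, and $\xi_*$ is its critical point. Therefore
\[
\re\Psi(\xi)\ge\re U_\nu+\ve|\rho|\,|\xi-\xi_*|^2\qquad(\xi\in\xi_*+\Delta).
\]
This proves \eqref{Bound}.

In the situation of \eqref{Sharp}, the induction hypothesis shows that the integrand on $\xi_*+\Delta$ is, uniformly,
\[
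e^{-\Psi(\xi)+\ell(\xi)}\,\Pi_\mu(\tau_l)\,\psi_{\s,\bf0}(\tau_\nu)\,(1+o(1))
\]
for a fixed linear form $\ell$. Here $|\rho|\to\infty$, $\xi_*\to0$ and $\Psi/\rho\to g$. Substitute $\xi=\xi_*+|\rho|^{-1/2}\tilde\xi$. Dominated convergence and part 2 of Lemma \ref{Thimble} give \eqref{Sharp}.
\end{proof}

\begin{proof}[Proof of parts 2, 3 and 4 of Theorem \ref{Main}]
Take $r=r_p+|\tau|$. By Lemma \ref{Cutoff} and \eqref{SizeU}, the estimates \eqref{Bound} and \eqref{Sharp} hold for $F$ in place of $F_r$. The constants $R,\ve$ do not depend on $\gamma$. Part 2 thus follows from \eqref{Bound} and \eqref{Contiguity}.

The idempotent $e_{\s,\bk}$ for the parameter $\gamma$ is the idempotent $e_{\s,\bf0}$ for $\gamma+\bk$, and this shift does not change $\Pi_\nu$. So part 3 follows from \eqref{Sharp} and \eqref{Contiguity}.

For $\nu_0$, apply \eqref{First} at each wall and then \eqref{Expansion} and \eqref{Terms}. For every $M$ and all sufficiently large $n_0$ we obtain
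\[
\iota_{\nu_0}(\beta)F=\sum_{\s\in T_0}\sum_{|\bn|\le n_0}\beta(\alpha_{\s,\bn})\psi_{\s,\bn}+O(e^{-M|\tau|}).
\]
This is the expansion asserted in part 4.
\end{proof}

\section{Stokes filtrations along toric divisors}\label{Curves}

In this section we show that the upper bounds of Theorem \ref{Main} admit no cancellation along a monomial curve. The curve may run parallel to hyperplanes of the arrangement, and $\delta$ need only be non-resonant.

\begin{proof}[Proof of Theorem \ref{Stokes}]
The torus $P_\R/2\pi P$ is compact. By Remark \ref{Periodic}, there is therefore a single $R$ such that the domains $\Omega$ for finitely many $\vartheta$ and their translates cover $\{\omega\in\cC,\ D(\omega)>R\}$. Along the curve we have $\tau(t)=\tau(z^0)+\lambda\log t$, so $\omega=\omega(z^0)+\lambda\log(1/|t|)$. As $\lambda$ lies in the closure of $\cC$, the curve stays in this set for $0<|t|\le1$. This proves the first assertion.

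Choose monomials $\partial^{\bn_i}$ which form a basis of the fibre of $M_A(\delta)$ at $z^0$. In this frame the restriction to the curve is a differential system with rational coefficients in $t$. On one of our sectors, choose a basis $\beta_a$ of $K$ with $\beta_a\in K_{\nu(a)}$. By part 1 of Theorem \ref{Main}, $\Phi(t)=(\partial^{\bn_i}f_{\beta_a}(z(t)))_{i,a}$ is a fundamental matrix. By part 2, the matrix
\[
\widetilde\Phi=\Phi\cdot{\rm diag}\,(e^{U_{\nu(a)}})_a
\]
has moderate growth.

By Liouville's formula, $\det\Phi$ is $t^\mu e^{-q_0(t)}$ times a holomorphic unit, where $\mu\in\C$ and the polynomial $q_0$ in $1/t$ do not depend on the sector. By Remark \ref{Periodic} and \eqref{SizeU}, the sum $U=\sum_aU_{\nu(a)}$ is single valued and meromorphic at $t=0$. Since $\det\widetilde\Phi$ has moderate growth on every sector, so does $e^{U-q_0}$. Thus $U-q_0$ has no pole. It follows that $\widetilde\Phi^{-1}$ has moderate growth too.

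Consequently, for a constant vector $(x_a)$, the vector $e^{q}\,\Phi\cdot(x_a)$ has moderate growth if and only if $e^{q-U_{\nu(a)}}$ does for each $a$ with $x_a\ne0$. This is the stated description of the Stokes filtration, and it identifies the exponential factors and their multiplicities. A turn around $t=0$ adds $2\pi\ii\lambda$ to $\tau$ and multiplies $(-z)^{-\gamma}$ by $e^{-2\pi\ii w\cdot\gamma}$, which gives the monodromy.
\end{proof}

\begin{exa}{\bf (Horn's $\Gamma_2$)}
The integrand $e^{z_1x+z_2x^{-1}}(z_3+z_4x)^{-\delta_1}x^{\delta_2}$ is the introductory example of \cite{MH}. Here
\[
A=\begin{pmatrix}0&0&1&1\\1&-1&0&1\end{pmatrix},\qquad b_1=(1,1),\quad b_2=(1,0),\quad b_3=(0,1),\quad b_4=(0,-1),
\]
and $\tau=(\log q_1,\log q_2)$ with $q_1=z_1z_2$ and $q_2=-z_1z_3/z_4$. Take the cone $|q_1|>|q_2|^2>1$ and phases $0<\arg(q_1/q_2)<\pi$, $0<\arg q_1<2\pi$.

The highest wall has $(c_j)=(0,1,-1,1)$, the window $W_-=\{0\}$ and the single label $0$. The next wall has $(c_j)=(1,1,0,0)$ and the labels $0,-1$. For these we take $\chi_0=0$ and $\chi_{-1}=-b_1$; both lie in the window of the highest wall. Below the second wall the algebra is zero. We obtain the following basis of $K$:
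\[
\begin{array}{c|c|c|c}
\beta&1-L_3&1&L_1^{-1}\\\hline
U_\nu&-q_1/q_2-q_2&2q_1^{1/2}&-2q_1^{1/2}
\end{array}
\]
Formula \eqref{Series} expands the three solutions in the series of $T=\{14,23,34\}$. For $\beta=1$, part 3 of Theorem \ref{Main} reads
\[
F=\sqrt\pi\,\Gamma(\gamma_3+\gamma_4)\,q_1^{(\gamma_1+\gamma_2-\gamma_3)/2-1/4}\,q_2^{\gamma_3}\,e^{-2q_1^{1/2}}(1+o(1)).
\]
\end{exa}

\section*{Appendix: Proof of Lemma \ref{Thimble}}

If $d_c=0$, then $H$ is a point, $d\xi=1/m$, and the lemma is clear. Assume $d_c>0$, and put $H^\phi=\{\re(e^{\ii\phi}g)>m\}$.

\smallskip\noindent
\emph{Step 1: the boundary.} At a point of $\Theta_{\phi,M}$, call $j$ \emph{dominant} if $\re y_j\ge M-\sqrt M$. For dominant $j\in Z_-$ we have $e^{y_j}>0$. For dominant $j\in Z_+$ we have $\im y_j=O(M^{-1/2})$, by the bounds on $Y$. At a boundary point some $e^{y_j}$ equals $e^M$. So the boundary lies in $H^\phi$ for large $M$.

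\smallskip\noindent
\emph{Step 2: the case $\phi=0$.} Choose $\theta_0\in(\pi/2,\pi)$ with $\theta_0\eta_-/\eta_+<\pi/2$. For curves $\ell_j$ ($j\in Z_-$) in the strip $|\im\xi|\le\theta_0$, put
\[
\mathcal N(\ell)=\{\xi\in H\mid\xi_j\in\ell_j\ (j\in Z_-),\ \im\xi_j\text{ is the same for all }j\in Z_+\}.
\]
The common imaginary part is at most $\theta_0\eta_-/\eta_+$ in absolute value. Suppose that $\re\xi$ is bounded below and $\re e^\xi$ is bounded above on each $\ell_j$. Then $\re g\ge\ve\sum_{Z_+}e^{\re\xi_j}-C$ on $\mathcal N(\ell)$. Together with $\sum c_j\re\xi_j=0$, this shows that $\re g\to+\infty$ at infinity on $\mathcal N(\ell)$.

Deform $\Theta_{0,M}$ linearly, keeping the real parts fixed, so that $\im\xi_j$ is multiplied by $\theta_0/\pi$ for $j\in Z_-$ and the $\im\xi_j$ for $j\in Z_+$ become equal. During this deformation the dominant terms $e^{y_j}$ stay in a fixed sector of half-angle less than $\pi/2$ about the positive axis. Hence the boundary stays in $H^0$. The result is a large compact piece of $\mathcal N(\ell)$, where $\ell_j$ is the boundary of the half-strip $\re\xi\ge-\log|c_j|$, $|\im\xi|\le\theta_0$.

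Next deform each $\ell_j$, through proper curves with uniform bounds as above, into the curve $\re e^\xi=1$, $|\im\xi|<\pi/2$. This does not change the class in ${\rm H}_{d_c}(H,H^0)$. With $a_j=|c_j|/\eta_+$, the final manifold $\mathcal N$ is
\[
\xi_j=-\log\cos\theta_j+\ii\theta_j\ \ (j\in Z_-),\qquad\xi_j=\bar\xi+x_j\ \ (j\in Z_+),\qquad\bar\xi=\sum_{Z_-}a_j\xi_j,
\]
where $|\theta_j|<\pi/2$, $x_j\in\R$ and $\sum_{Z_+}c_jx_j=0$. On it
\[
\re g=(\re e^{\bar\xi})\sum_{Z_+}c_je^{x_j}-\eta_-,\qquad\re e^{\bar\xi}=\frac{\cos\sum a_j\theta_j}{\prod(\cos\theta_j)^{a_j}} .
\]
Since $\sum a_j<1$ and $\log\cos$ is strictly concave, $\re e^{\bar\xi}\ge1$ with equality only at $\theta=0$. By convexity, $\sum c_je^{x_j}\ge\eta_+$ with equality only at $x=0$. Thus $\mathcal N\setminus\{0\}\subset H^0$.

Let $H_0$ be the oriented tangent space of $\mathcal N$ at $0$. On it
\[
\sum_Zc_j\xi_j^2=\eta_+\Big(\sum a_j\theta_j^2-\big(\sum a_j\theta_j\big)^2\Big)+\sum_{Z_+}c_jx_j^2,
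\]
which is real and positive definite. This proves part 1 for $\phi=0$.

\smallskip\noindent
\emph{Step 3: rotation.} The map $g:H\to\C$ is a locally trivial fibration outside the set $\{0\}\cup\{ms\mid s^m=1\}$. Indeed, suppose that $dg\to0$ along a sequence on which $g$ tends to $ms\ne0$. Then all $e^{\xi_j}$ tend to $s$, and $\prod e^{c_j\xi_j}=1$ gives $s^m=1$. So $|dg|$ is bounded below over compact sets of other values, and vector fields lift to bounded vector fields on $H$. In particular, the groups ${\rm H}_{d_c}(H,H^\phi)$ form a local system in $\phi$, of which $[\Theta_{\phi,M}]$ is a flat section.

For $\phi\in[-\pi,\pi]$, choose a path in the plane of $e^{\ii\phi}g$ from $me^{\ii\phi}$ into the half-plane $\re>m$, which starts horizontally and has strictly increasing real part. For $|\phi|\le\pi/2$ we take a horizontal segment. For larger $|\phi|$, the path leaves the disc of radius $m$ close to its starting point, and then passes above the disc if $\phi>0$ and below it if $\phi<0$. These paths avoid the other exceptional values and can be chosen continuously in $\phi$.

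Take Morse coordinates with $g=m+\sum u_i^2$ and with $\R^{d_c}$ tangent to $H_0$. Prolong a small disc in $e^{-\ii\phi/2}\R^{d_c}$ along the path by means of the fibration. The resulting thimbles form a second flat section. By Step 2 the two sections agree at $\phi=0$, hence for all $\phi$. On the thimble, $\re(e^{\ii\phi}g)>m\cos\phi$ except at the origin, where the tangent space is $e^{-\ii\phi/2}H_0$. This proves part 1.

\smallskip\noindent
\emph{Step 4: the Gaussian integral.} The determinant of $\sum c_j\xi_j^2$ on $H$ with respect to $d\xi$ is $m\prod c_j$, which gives part 2 up to sign. For $\phi=0$ and $\rho>0$, both sides are $(\ii)^{|Z_-|}$ times a positive number, by our choices of orientation and of $\log c_j$. The general case follows by continuity. \qed

\begin{thebibliography}{CFKT}
\small
\bibitem[Ab]{Ab} M.~Abouzaid, Morse homology, tropical geometry, and homological mirror symmetry for toric varieties, Selecta Math. 15 (2009).
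\bibitem[AS]{AS} P.~Acosta, M.~Shoemaker, Gromov--Witten theory of toric birational transformations, Int. Math. Res. Not. (2020).
\bibitem[Ad]{Ad} A.~Adolphson, Hypergeometric functions and rings generated by monomials, Duke Math. J. 73 (1994).
\bibitem[Ar]{Ar} D.~V.~Artamonov, The Stokes phenomenon for an irregular Gelfand--Kapranov--Zelevinsky system associated with the rank one lattice, arXiv:1503.06345.
\bibitem[BFK]{BFK} M.~Ballard, D.~Favero, L.~Katzarkov, Variation of geometric invariant theory quotients and derived categories, J. Reine Angew. Math. 746 (2019).
\bibitem[Ba]{Ba} A.~Barvinok, Computing the volume, counting integral points, and exponential sums, Discrete Comput. Geom. 10 (1993).
\bibitem[BH]{BH} L.~Borisov, R.~P.~Horja, Mellin--Barnes integrals as Fourier--Mukai transforms, Adv. Math. 207 (2006).
\bibitem[Br]{Br} B.~L.~J.~Braaksma, Asymptotic expansions and analytic continuations for a class of Barnes-integrals, Compositio Math. 15 (1964).
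\bibitem[CFG]{CFG} F.-J.~Castro-Jim\'enez, M.-C.~Fern\'andez-Fern\'andez, M.~Granger, Gevrey expansions of hypergeometric integrals II, Int. Math. Res. Not. (2021).
\bibitem[CFKT]{CFKT} F.-J.~Castro-Jim\'enez, M.-C.~Fern\'andez-Fern\'andez, T.~Koike, N.~Takayama, Irregular modified $A$-hypergeometric systems, Trans. Amer. Math. Soc. 367 (2015).
\bibitem[CLR]{CLR} J.~Clingempeel, B.~Le Floch, M.~Romo, Brane transport in anomalous $(2,2)$ models and localization, arXiv:1811.12385.
\bibitem[Da]{Da} V.~I.~Danilov, The geometry of toric varieties, Russian Math. Surveys 33 (1978).
\bibitem[DKK]{DKK} C.~Diemer, L.~Katzarkov, G.~Kerr, Symplectomorphism group relations and degenerations of Landau--Ginzburg models, arXiv:1204.2233.
\bibitem[DM]{DM} A.~Duval, C.~Mitschi, Matrices de Stokes et groupe de Galois des \'equations hyperg\'eom\'etriques confluentes g\'en\'eralis\'ees, Pacific J. Math. 138 (1989).
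\bibitem[ET]{ET} A.~Esterov, K.~Takeuchi, Confluent $A$-hypergeometric functions and rapid decay homology cycles, Amer. J. Math. 137 (2015).
\bibitem[FZ]{FZ} B.~Fang, P.~Zhou, Gamma II for toric varieties from integrals on T-dual branes and homological mirror symmetry, arXiv:1903.05300.
\bibitem[FF]{FF} M.-C.~Fern\'andez-Fern\'andez, Irregular hypergeometric $\mathcal D$-modules, Adv. Math. 224 (2010).
\bibitem[GKZ]{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, A.~V.~Zelevinsky, Hypergeometric functions and toric varieties, Funct. Anal. Appl. 23 (1989).
\bibitem[HL]{HL} D.~Halpern-Leistner, The derived category of a GIT quotient, J. Amer. Math. Soc. 28 (2015).
\bibitem[HHP]{HHP} M.~Herbst, K.~Hori, D.~Page, Phases of $\mathcal N=2$ theories in $1+1$ dimensions with boundary, arXiv:0803.2045.
\bibitem[Hi]{Hi} M.~Hien, Stokes matrices for confluent hypergeometric equations, arXiv:1904.10752.
\bibitem[HR]{HR} K.~Hori, M.~Romo, Exact results in two-dimensional $(2,2)$ supersymmetric gauge theories with boundary, arXiv:1308.2438.
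\bibitem[Ir1]{Ir1} H.~Iritani, An integral structure in quantum cohomology and mirror symmetry for toric orbifolds, Adv. Math. 222 (2009).
\bibitem[Ir2]{Ir2} H.~Iritani, Global mirrors and discrepant transformations for toric Deligne--Mumford stacks, SIGMA 16 (2020), 032.
\bibitem[MH]{MH} S.-J.~Matsubara-Heo, Euler and Laplace integral representations of GKZ hypergeometric functions, arXiv preprint, April 2019.
\bibitem[MH2]{MH2} S.-J.~Matsubara-Heo, Global analysis of GG systems, Int. Math. Res. Not. (2022).
\bibitem[Sa]{Sa} C.~Sabbah, Introduction to Stokes structures, Lecture Notes in Math. 2060, Springer, 2013.
\bibitem[SW1]{SW1} M.~Schulze, U.~Walther, Irregularity of hypergeometric systems via slopes along coordinate subspaces, Duke Math. J. 142 (2008).
\bibitem[SW2]{SW2} M.~Schulze, U.~Walther, Hypergeometric $\mathcal D$-modules and twisted Gau\ss--Manin systems, J. Algebra 322 (2009).
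\end{thebibliography}

\end{document}
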